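# Robust chaos with arbitrary Lyapunov exponent in smooth one-dimensional maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the functions that can be the Lyapunov exponent along a real-analytic family of S-unimodal maps with robust chaos. They are the analytic functions with values in $(0,\ln2]$ and the nonnegative upper semicontinuous functions with supremum below $\ln2$. Every function of the second kind is realized exactly by topologically conjugate polynomials of degree at most seven, arbitrarily close to the full logistic map. Thus the exponent may be nowhere differentiable, or positive precisely at the rational parameters, although the coefficients of the map are analytic in the parameter.

## I. Introduction

In the logistic family, periodic windows lie arbitrarily close to every chaotic parameter. Chaos that persists over a whole parameter interval is called robust [1]. Smooth examples were found by Andrecut and Ali [2]. Aguirregabiria [3] then constructed families whose numerically computed Lyapunov exponent changes widely and continuously with the parameter. In Ref. [4] he obtained prescribed values by conjugating piecewise linear maps, for which the exponent is an analytic function of the slopes. Van Strien [5] showed that all members of a smooth unimodal family with robust chaos are topologically conjugate.

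Later results are of two types. Flexibility theorems describe the *values* that exponents and entropies can take for expanding circle maps [6,7] and piecewise expanding unimodal maps [8]. Response theorems show that, within a conjugacy class, the natural measure varies differentiably for Misiurewicz maps [9] and analytically for quadratic-like Collet–Eckmann maps [10]. Some such hypothesis is needed, since Bruin [11] and Bruin and Jakobson [12] found pairs of conjugate maps of which only one has an absolutely continuous invariant probability (acip).

Our aim is to find all possible *graphs* of the exponent when the maps depend analytically on the parameter. We call a $C^3$ map $f$ of $[0,1]$ S-unimodal if $f(0)=f(1)=0$, it has a single critical point $x_c$, which is interior and nondegenerate, and its Schwarzian derivative is negative elsewhere. A *robust family* is a family $f_r$, $r\in\mathbb R$, of such maps, real analytic in $(r,x)$, with all periodic orbits repelling. Any open parameter interval can of course replace $\mathbb R$.

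By Keller's theorem [13,14], if all periodic orbits of an S-unimodal map are repelling, then

$$\lambda(f)=\limsup_{n\to\infty}\frac1n\ln|(f^n)'(x)|$$

has the same nonnegative value for almost every $x$. This value is positive if and only if $f$ has an acip. In that case it is a true limit and equals the entropy of the acip.

**Theorem.** *Let $L:\mathbb R\to\mathbb R$. There is a robust family with $\lambda(f_r)=L(r)$ for every $r$ if and only if at least one of the following holds:*

*(a) $L$ is real analytic and $0<L\le\ln2$;*

*(b) $L$ is upper semicontinuous, $L\ge0$ and $\sup L<\ln2$.*

*In case (b) the $f_r$ can be chosen to be polynomials of degree at most seven whose coefficients are, uniformly in $r$, as close as desired to those of $4x(1-x)$.*

Necessity and case (a) are treated in Sects. II and III. The main contribution is the realization of (b), in Sects. IV–VI.

We will use two standard tools [14]. First, let $\psi$ be an inverse branch of $f^n$ on an interval $B$. Negative Schwarzian derivative makes $|\psi'|^{-1/2}$ concave, which gives the Koebe estimates

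$$|\psi'(y)|\le\frac{|\psi(B)|}{\operatorname{dist}(y,\partial B)},\qquad\left|\frac{\psi''(y)}{\psi'(y)}\right|\le\frac2{\operatorname{dist}(y,\partial B)}.\tag{1}$$

Second, Mañé's theorem says that, for a $C^2$ interval map or degree-two circle map with all periodic orbits repelling, derivatives grow at a uniform exponential rate along orbit segments that avoid a given neighborhood of the critical set.

## II. Robust chaos with analytic Lyapunov exponent

The maps of a robust family are conjugate, so $f_r(x_c)=1$ holds either for all $r$ or for none.

In the first case $f(1-f)=x(1-x)(x_c-x)^2w^2$, with $w>0$ analytic in $(r,x)$. Put $x=\sin^2(\theta/2)$. Then

$$e^{i\theta}\mapsto1-2f(x)+i(x_c-x)\,w\sin\theta$$

lifts $f$ to an analytic double covering of the circle without critical points. Its periodic orbits are repelling, so it is expanding by Mañé's theorem. It has the same exponent as $f$, because $\ln|\sin\theta|$ is integrable. The invariant density of an analytic expanding map depends analytically on parameters, being the eigenfunction of the transfer operator for a simple isolated eigenvalue [15]. Hence $\lambda(f_r)$ is positive and analytic. It is at most the topological entropy $\ln2$, so (a) holds.

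To realize every function in (a), consider

$$x\mapsto\frac{4x(1-x)}{(1+s)^2-4sx},\qquad(-1<s<1).\tag{2}$$

The linear fractional change of variable that multiplies $x/(1-x)$ by $(1-s)/(1+s)$ turns (2) into the first family of Ref. [3], generated by $x(1-x)$, with parameter $(1+s)^{-2}-1$. So (2) is S-unimodal. Its lift is the Blaschke product $z(z+s)/(1+sz)$, which is expanding and preserves arc length. Its exponent is therefore the known [16] integral

$$\frac1{2\pi}\int_0^{2\pi}\ln\frac{2(1+s\cos\theta)}{|1+se^{i\theta}|^2}\,d\theta=\ln\left(1+\sqrt{1-s^2}\right).$$

If $L$ satisfies (a), the analytic function $1-(e^L-1)^2$ takes values in $[0,1)$. Either it vanishes identically or its zeros have even order, so it has an analytic square root $s(r)$. Substituting this in (2) gives the required family.

Suppose now that $f(x_c)<1$. Since all fixed points repel, $f(x)>x$ on $(0,x_c]$. After two consecutive iterates to the right of $x_c$, the next one is at least $f^2(x_c)>0$, so the orbit can then stay on the left only for a bounded time. Some finite itinerary is thus forbidden, and the topological entropy is smaller than $\ln2$. This entropy is constant in the family and bounds $\lambda$, so $\sup_r\lambda(f_r)<\ln2$. To obtain (b), only semicontinuity remains to be checked.

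## III. Robust chaos and semicontinuity

The following property is close to the semicontinuity theorems of Dobbs and Todd [17]. We give a direct proof.

**Lemma 1.** *On the set of S-unimodal maps with all periodic orbits repelling, $\lambda$ is upper semicontinuous in the $C^3$ topology.*

*Proof.* An $n$-cylinder is the interval of points sharing their first $n$ symbols, left or right of $x_c$. Fix $f$ and $\varepsilon>0$, write $\lambda=\lambda(f)$, and take $m$ with $\ln12<m\varepsilon/3$. Since $x_c$ is not periodic, the roots of $f^i(x)=x_c$, $i<m$, are simple and distinct. Hence there is $\delta\in(0,1)$ such that, for $f$ and all nearby maps, an interval of length $\delta$ meets at most two $m$-cylinders.

We first count itineraries of $f$. The set of $x$ with $|(f^k)'(x)|\le e^{M(\lambda+\varepsilon/3)}$ for all $k\le M$ has measure tending to 1 as $M\to\infty$. For such $x$, let $k\le M$ be the last multiple of $m$ at which $f^k(x)$ is at distance at least $\delta$ from both ends of the image of the $k$-cylinder of $x$. Put $k=0$ if there is none.

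By (1), this cylinder has length at least $\delta e^{-M(\lambda+\varepsilon/3)}$. The next $m$ symbols can be chosen in at most $2^m$ ways. Each later block of $m$ symbols can be chosen in at most four ways, because the point lies within $\delta$ of an end of a known interval. For large $M$, the number of words of length $M$ obtained is thus at most

$$(M+1)\,\delta^{-1}e^{M(\lambda+\varepsilon/3)}\,2^m4^{M/m}\le e^{M(\lambda+\varepsilon)}.$$

Fix such an $M$, with $\ln6<M\varepsilon$ and with the cylinders of all other words having total length below $\varepsilon\delta/m$. The last bound persists for every $g$ near $f$.

For such a $g$, consider the measures obtained by taking normalized length on an interval where some $g^k$, $k\ge0$, is monotone and pushing it forward by $g^k$. This class is closed under conditioning on intervals and under monotone iteration. Let $E_n$ be the supremum, over this class, of the entropy of the partition into $n$-cylinders.

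Split the support of one of these measures into the two pieces within $\delta$ of its ends and a middle piece, possibly empty. This costs entropy at most $\ln3$. On each end piece, the next $m$ symbols have entropy at most $\ln2$. If the middle piece has mass at most $1/m$, its next $m$ symbols contribute at most $\ln2$. Otherwise its conditional density is at most $m/\delta$, by (1), and its next $M$ symbols have entropy at most $\ln2+M(\lambda+\varepsilon)+\varepsilon M\ln2$. Therefore

$$E_n\le\max\{\ln12+E_{n-m},\ M(\lambda+3\varepsilon)+E_{n-M}\},$$

and $\limsup E_n/n\le\lambda+3\varepsilon$.

Jensen's inequality on each cylinder gives $\int_0^1\ln(1+|(g^n)'|)\,dx\le E_n+\ln2$. If $\lambda(g)>0$, Fatou's lemma now gives $\lambda(g)\le\lambda+3\varepsilon$. ∎

This completes the proof of necessity.

## IV. Robust chaos and homoclinic orbits

We now construct a two-parameter family $f_{c,t}$, in which $c$ selects a conjugacy class and $t$ moves inside it. Its essential property will be that derivatives along homoclinic orbits can approximate any positive continuous function of $t$.

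Write the full logistic map as $x^2-2$. Define polynomials $v_j$ of degree $j+2$ by $v_j(2\cos\theta)=-2\sin2\theta\sin j\theta$, and put

$$P(x)=x^2+a+u_1v_1(x)+u_3v_3(x)+u_5v_5(x).$$

For $u$ in a small polydisc of $\mathbb C^3$ and $|a|<5$, $P$ restricts to a quadratic-like map onto the disc $|x|<20$. Its critical point escapes for $|a|\ge3$, and the critical value winds once around the critical point along $|a|=4$.

The theory of Douady and Hubbard [18, Chaps. II and IV] then gives two facts (see also [19]). For each $u$ and each $c$ in the Mandelbrot set there is exactly one $a=a_c(u)$ for which the restriction is hybrid equivalent to $x^2+c$; in particular, the two maps are conjugate near their filled Julia sets. Moreover, for fixed $c$ these pairs $(u,a)$ form an analytic set.

Hence $a_c$ is holomorphic and bounded, $a_c(0)=c$, and $a_c(u)$ is real for real $c$ and $u$. Distinct graphs are disjoint, so by the theorems of Montel and Hurwitz $a_c$ depends continuously on $c$, locally uniformly in $u$.

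Let $p$ be the fixed point near $-1$ and $\sigma$ its multiplier. Let $\mu_2,\mu_3$ be the multipliers of the cycles of periods 2 and 3 that continue $2\cos(2\pi/5)$ and $2\cos(2\pi/9)$. The $v_j$ vanish at $0$ and $\pm2$. Differentiating the relation that the second iterate of the critical point is fixed therefore gives $da_{-2}(0)=0$. So on the graph of $a_{-2}$,

$$P(2\cos\theta)=2\cos\Big(2\theta+\sum_ju_j\sin j\theta\Big)+O(|u|^2).$$

For a cycle in $(-2,2)$ with angles $\theta_i$ and multiplier $\mu$, it follows that $\partial\ln|\mu|/\partial u_j=(j/2)\sum_i\cos j\theta_i$ at $u=0$. For our three cycles these sums, with $j=1,3,5$, are

$$(-\tfrac12,1,-\tfrac12),\qquad(-\tfrac12,-\tfrac12,2),\qquad(0,-\tfrac32,0).$$

The determinant is $-15/8$, so $(\sigma,\mu_2,\mu_3)$ are local coordinates on that graph.

Let $\Phi$ be the Poincaré function at $p$, that is, the entire function with

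$$\Phi(\sigma w)=P(\Phi(w)),\qquad\Phi(0)=p,\qquad\Phi'(0)=1.$$

It depends holomorphically on $(u,a)$. We call $\zeta\ne0$ a *loop* if $\Phi(\zeta)=p$ and $\Phi'(\zeta)\ne0$. The points $\Phi(\sigma^{-j}\zeta)$, $j\ge0$, form a homoclinic orbit, and we call $\ln|\Phi'(\zeta)|$ its *weight*. For $x^2-2$ we have $\Phi(w)=2\cos(2\pi/3-w/\sqrt3)$ and all weights vanish.

Take a point $q$ of our cycle of period $d=2$ or $3$, and let $\Psi$ be the Poincaré function of $P^d$ at $q$. For $x^2-2$ it is again a cosine. We can thus choose a real local inverse $\Gamma$ of $\Phi$ near $q$, and a real $\eta$ with $\Psi(\eta)=p$, $\Psi'(\eta)\ne0$. Both persist for nearby parameters.

Put $h=\Gamma\circ\Psi$ and $z=\mu_d^{-2}$. The identity $\Phi(\sigma^{2dn}h(w))=\Psi(z^{-n}w)$ shows that $\sigma^{2dn}h(z^n\eta)$ is a loop for all $n\ge n_0$. Differentiating the identity gives its weight:

$$W_n=E+n\ln\frac{\mu_d^2}{\sigma^{2d}}+G(z^n),\qquad G(w)=-\ln\frac{h'(\eta w)}{h'(0)}=\sum_{k\ge1}G_kw^k.\tag{3}$$

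Here $E=\ln|\Psi'(\eta)/h'(0)|$ for real parameters. All terms extend holomorphically to one fixed neighborhood of $(u,a)=(0,-2)$, on which $E$ and $\sum_k|G_kz^{kn_0}|$ are bounded.

For real parameters there, and $n_0$ large, all these homoclinic orbits avoid a fixed neighborhood of the critical point. Indeed, they follow a fixed backward orbit of $p$ tending to the cycle of $q$, and then stay near a fixed backward orbit of $q$ tending to $p$. For $x^2-2$, neither backward orbit has $0$ in its closure.

For $d=3$, $W_n/n$ tends to $\ln(\mu_3^2/\sigma^6)$ together with its derivatives. We can therefore choose one such weight $W^{(0)}$ so that $(\sigma,\mu_2,W^{(0)})$ are still local coordinates on the graph of $a_{-2}$. From now on (3) refers to $d=2$, and we list its weights as $W^{(1)},W^{(2)},\dots$. Choose positive integers $1=b_0,b_1,\dots$, each dividing the next, and set

$$\Theta=\sum_{i\ge0}\frac{W^{(i)}}{b_i}.$$

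If the $b_i$ grow fast enough, $(\sigma,\mu_2,\Theta)$ are local coordinates too and, in the supremum norm,

$$b_j\sum_{i>j}\|W^{(i)}\|/b_i\to0.\tag{4}$$

For real $c\ge-2$ near $-2$ and small real $t$, the implicit function theorem now defines a real polynomial $f_{c,t}$ by

$$a=a_c(u),\qquad\sigma=-2,\qquad\mu_2=-4-t,\qquad\Theta=0.\tag{5}$$

It is continuous in $(c,t)$ and analytic in $t$, and $f_{-2,0}=x^2-2$. After an affine change of variable, which does not alter the weights, $f_{c,t}(x)=f_{c,t}(0)+x^2+O(x^3)$.

Let $I$ be the interval between the fixed point near $2$ and its preimage near $-2$. It is invariant, because the critical point does not escape. The condition $2f'f'''<3f''^2$ is open, so the map becomes S-unimodal when $I$ is sent affinely, with reversed orientation, to $[0,1]$.

Let $\mathcal C$ be the set of $c$ for which all cycles of $x^2+c$ repel. For $c\in\mathcal C$ the hybrid conjugacies show that $t\mapsto f_{c,t}$ is a robust family. We write $\lambda_c(t)=\lambda(f_{c,t})$. By Sect. II, $\lambda_{-2}(t)\to\ln2$ as $t\to0$.

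Fix any small $t_0\ne0$. Then $G\not\equiv0$ for $f_{-2,t_0}$. Otherwise $h$ would be affine, and $\Phi$ and $\Psi=\Phi\circ h$ would have the same order of growth. But the Poincaré function of a polynomial of degree $\nu$ at a fixed point of multiplier $\mu$ has order $\ln\nu/\ln|\mu|$ [20]. Equality would require $|\mu_2|=\sigma^2$, contrary to (5).

We can thus choose $k_0$, $c_*>-2$ and a short compact interval $J$ around $t_0$ such that $G_{k_0}\ne0$ on $[-2,c_*]\times J$. Since $z(t)=(4+t)^{-2}$, we may also assume that $z(J)^{k_0}$ is disjoint from every $z(J)^k$ with $k\ne k_0$.

**Lemma 2.** *For each $c\in[-2,c_*]$, the finite sums of the functions $t\mapsto W^{(i)}(f_{c,t})$, with repetitions allowed, are dense in $C(J)$.*

*Proof.* Let $\Sigma$ be their closure. By (4) and $\Theta=0$, the sums $\sum_{i\le j}(b_j/b_i)W^{(i)}$ tend to zero. Removing one copy of $W^{(i)}$ shows that $-W^{(i)}\in\Sigma$. So $\Sigma$ is a closed group.

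Let $Q$ be a polynomial with integer coefficients, and write $x^{n_0}(1-x)^2Q(x)=\sum m_nx^n$. Then $\sum m_n=\sum nm_n=0$, and (3) gives

$$\sum_nm_nW_n=\sum_{k\ge1}G_k\,z^{kn_0}(1-z^k)^2Q(z^k)\in\Sigma.$$

Every continuous $Q$ on $[0,1]$ vanishing at both ends is a uniform limit of integer polynomials. This classical fact [21] follows by rounding the coefficients of $x^i(1-x)^{n-i}$ in its Bernstein polynomial, which causes an error of at most $1/n$. The series on the right therefore belongs to $\Sigma$ for all such $Q$.

Take $Q$ vanishing on $z(J)^k$ for $k\ne k_0$. The single remaining term is an arbitrary continuous function of $t$, because $G_{k_0}\ne0$ and $t\mapsto z^{k_0}$ is injective. ∎

## V. Robust chaos with intermittency

To lower the exponent we will delay orbits in the channel left by a saddle-node bifurcation. Trapping orbits near the critical point is a known way of altering or destroying an acip [22,23,11,17]. Here we need the precise size of the effect, simultaneously for all $t\in J$.

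Call $c\in(-2,c_*)$ *marked* if the critical orbit of $f_{c,t}$ lands on $p$ for some $t$. Then $x^2+c$ has a strictly preperiodic critical point, so $c\in\mathcal C$ and the same landing occurs for every $t$.

Let $c_0$ be marked or equal to $-2$, and write $f=f_{c_0,t}$. There are iterated preimages $y_j$ of $p$ that tend to $f(0)$ from above and whose orbits avoid a fixed neighborhood of $0$, uniformly in $t$. If $f^l(0)=p$, take one of our loops $\zeta$ and pull $\Phi(\sigma^{-j}\zeta)$ back by $f^{l-1}$ to a neighborhood of $f(0)$, with $j$ of the appropriate parity. If $c_0=-2$, apply to $p$ the right inverse branch of $f$ $j$ times and then the left one once.

Using two of these points, define intervals $A=\{f<y_j\}$ and $B=\{f<y_i\}$ around $0$, with $\bar A\subset B$. We take $B$ so small that the orbits of $0$, $\partial A$ and $\partial B$ never return to $\bar B$. This is a nice couple in the sense of Ref. [24]. By then shrinking $A$ we make

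$$K=\max_{t\in J}\exp\frac{2|A|}{\operatorname{dist}(A,\partial B)}$$

as close to 1 as we wish. The endpoints are determined by their itineraries. Hence the couple continues to all $c$ near $c_0$, after an arbitrarily small increase of $K$, and is respected by the conjugacies between different values of $t$.

For such $c$, we say that the critical orbit makes a *passage of type* $(N,k)$, $k\ge2$, if the following two conditions hold.

1. An interval $V\ni f(0)$ is mapped diffeomorphically onto $B$ by $\varphi=f^{N-1}$, and its earlier iterates miss $B$. Then $g=f^N$ is unimodal on $U=f^{-1}(V)\subset A$.
2. The points $0,g(0),\dots,g^{k-1}(0)$ lie in $U$ and move monotonically toward $g^k(0)$, which is the endpoint $\alpha$ of $A$ on the same side as $g(\partial U)$.

We will describe the case in which $g$ has a minimum, the other being its mirror image. Then $g(x)>x$ for $x\ge0$ in $U$, by condition 2. Put

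$$D=|\varphi'(\varphi^{-1}(0))|,\qquad Z=\{x\in U:g(x)\in A\}.$$

If instead the critical orbit never returns to $\bar B$, put $Z=\emptyset$.

For $x\in A$, let $R(x)$ be the first return time to $A$. Let $e(x)<k$ be the number of iterates of $g$ needed to leave $Z$, with $e=0$ outside $Z$. Define

$$\tau(x)=Ne(x)+R\big(g^{e(x)}(x)\big),\qquad F(x)=f^{\tau(x)}(x).$$

Thus $\tau$ is the first return to $A$ whose preceding visit to $A$ is not in $Z$.

Pull $B$ back along $x,\dots,f^\tau(x)$. If one of the pullbacks contained $0$, the one at time $\tau-N$ would be $U$, since the critical orbit enters $B$ only through $g$. The preceding visit would then lie in $Z$, which is excluded. So an interval around $x$ is mapped diffeomorphically onto $B$. This interval lies in $A$, because it misses $\partial A$. Points of $\partial A$ and $\partial Z$ never return to $A$, so $\tau$ is constant on the part mapped onto $A$.

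Consequently all branches of all iterates of $F$ are onto $A$ and extend onto $B$. By (1) their distortion is at most $K$, and $|F'|>2$. The tail estimates below show that $F$ is defined almost everywhere and that $\tau$ is integrable. Hence $F$ has an ergodic invariant density between $K^{-1}/|A|$ and $K/|A|$ [14], and the ergodic theorem gives

$$K^{-2}\frac HT\le\lambda(f)\le K^2\frac HT,\qquad H=\int_A\ln|F'|\,dx,\quad T=\int_A\tau\,dx.\tag{6}$$

**Lemma 3.** *Fix the couple, with $K$ close enough to 1. Let $(c_n,t_n)\to(c_0,t)$, and let $H_n,T_n$ and $H,T$ correspond to $f_{c_n,t_n}$ and $f_{c_0,t}$.*

*(i) If the critical orbits never return to $\bar B$, then $H_n\to H$ and $T_n\to T$.*

*(ii) If they make passages with $k_nN_n/D_n\to\omega\in(0,\infty)$, then $H_n\to H$ and $T_n\to T+\omega$.*

*Proof.* We omit the index $n$. Constants $C$ and $\kappa<1$ do not depend on it, but may change from line to line.

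By Mañé's theorem the maps are uniformly expanding outside $A$ for large $n$. The finite orbit of $\partial A$ divides $I\setminus A$ into Markov intervals, with transitions independent of $n$, and each of them eventually covers $A$. By bounded distortion, the set of points avoiding $A$ for $j$ steps has exponentially small measure. Pulling back through the quadratic fold gives

$$|\{x\in A:R(x)>j\}|\le C\kappa^j.\tag{7}$$

In case (ii), $N\to\infty$, and expansion outside $A$ gives $|Z|\le C\kappa^N$ and $\kappa^{-N}/C\le D\le C^N$. In particular, $k/N\to\infty$ and $\ln k=O(N)$.

Outside $Z$ we have $\tau=R$ and $0\le\ln|F'|\le CR$. Both functions converge almost everywhere and are uniformly integrable by (7). Their integrals over $A\setminus Z$ therefore tend to $T$ and $H$. This proves (i), and for (ii) it remains to integrate over $Z$.

On $f(Z)$ we have $D/K\le\varphi'\le KD$. Since $Z$ shrinks to $0$, for large $n$ and $x\in Z$,

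$$\tfrac12Dx^2\le g(x)-g(0)\le2Dx^2,\qquad|g'(x)|\ge D|x|,\qquad g''(x)>0.\tag{8}$$

For the last inequality, write $g''=\varphi'\,[f''+(\varphi''/\varphi'^2)\,\varphi'f'^2]$. Here $\varphi'f'^2\le10K|A|$, while $|\varphi''|/\varphi'^2\le2/\operatorname{dist}(A,\partial B)$ by (1). The second term in the bracket is thus small compared with $f''\approx2$.

*Time in the channel.* Put $X=Dx$ and $\hat g(X)=Dg(X/D)$. By (8), the rescaled intervals $DZ$ exhaust the line. Since $g(0)\to0$, (1) shows that $\hat g(X)-\hat g(0)\to X^2$ uniformly on bounded sets. Also by (8), an orbit that reaches $|X|\ge4$ at least doubles at each step, so it leaves $Z$ in $O(N)$ steps.

Since $\hat g(1/2)>1/2$, we have $\liminf\hat g(0)\ge1/4$. If $\hat g(0)\ge1/4+\delta$ along a subsequence, the critical orbit would reach $X\ge4$ in bounded time and $k$ would be $O(N)$, which is false. Hence

$$\hat g(X)\to X^2+\tfrac14.$$

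Fix a small $\delta>0$. For $|X|\ge1/2+\delta$ we get $e=O(N)$. The critical orbit of $X^2+1/4$ increases to $1/2$. So there is $j=j(\delta)$ such that $\hat g(X)\le\hat g^j(0)$ for $|X|\le1/2-\delta$, and there $e\ge k-j$. As $e<k$ everywhere,

$$N\int_Ze\,dx=\frac{Nk}D\,[1+O(\delta)+o(1)]+O(N^2|Z|).$$

Letting $n\to\infty$ and then $\delta\to0$, we find $N\int_Ze\,dx\to\omega$.

*Time after the channel.* The map $x\mapsto g^{e(x)}(x)$ has at most $2k$ monotone pieces on $Z$. Given $x\in Z$, take $x_0\ge0$ with $g(x_0)=g(x)$ and put $x_i=g^i(x_0)$. Convexity gives $g'(x_i)\ge(x_{i+1}-x_i)/(x_i-x_{i-1})$ for $1\le i<e$, so

$$|(g^e)'(x)|\ge D|x|\,\frac{x_e-x_{e-1}}{|A|}.$$

Let $x_*$ be the right endpoint of $Z$. By (8), $Dx_*^2$ is bounded below. If $x_{e-1}\le x_*/2$, then $x_e-x_{e-1}\ge x_*/2$. Otherwise $x_e\ge Dx_*^2/8$ while $x_{e-1}\to0$, and the same inequality holds for large $n$. Since $Dx_*\to\infty$, we obtain $|(g^e)'(x)|\ge|x|$.

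On each piece, the preimage of a set of measure $\epsilon$ therefore has measure at most $\sqrt{2\epsilon}$. By (7),

$$|\{x\in Z:R(g^e(x))>j\}|\le\min\{|Z|,\ Ck\kappa^{j/2}\}.$$

Summing over $j$, and splitting the sum at a large multiple of $N$, gives $\int_ZR\circ g^e\,dx\to0$. Thus $T_n\to T+\omega$.

Finally, Jensen's inequality gives

$$0\le\int_Z\ln|F'|\,dx\le|Z|\ln\frac{2k|A|}{|Z|}+C\int_ZR\circ g^e\,dx\to0,$$

so $H_n\to H$. ∎

Taking $c_n=c_0$ in (i) shows that $H$ and $T$ are continuous in $t$. Letting $K\to1$ in (6) then shows that $\lambda_{c_0}$ is continuous. Since $t_n$ is arbitrary, the limits in the lemma are uniform in $t$ whenever $kN/D$ converges uniformly to a positive continuous function.

## VI. Robust chaos with arbitrary Lyapunov exponent

The integers $N$ and $k$ are the same throughout a conjugacy class, but $D$ depends on $t$. Lemma 2 lets us choose this dependence, by sending the critical orbit around suitable loops before it returns.

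**Lemma 4.** *Let $c_0$ be marked, let $\Lambda$ be continuous with $0<\Lambda<\lambda_{c_0}$ on $J$, and let $\varepsilon>0$. There is a marked $c$ with $|c-c_0|<\varepsilon$ and $|\lambda_c-\Lambda|<\varepsilon$ on $J$.*

*Proof.* Continue from $x^2-2$ a real simple zero $\xi$ of $\Phi$, and let $\Gamma_*$ be the local inverse of $\Phi$ with $\Gamma_*(0)=\xi$. The points $\Phi(\sigma^{-j}\xi)$, $j\ge1$, stay away from $0$. Choose $B$ so small that the sets $\Phi(\sigma^{-j}\Gamma_*(B))$, $j\ge1$, and the orbits of all our loops stay away from $\bar B$.

Choose $A$ so that $K^2\Lambda<\lambda_{c_0}$ and $(K^2-1)\ln2<\varepsilon/2$. By (6), the continuous function

$$\omega(t)=\frac{H(t)}{\Lambda(t)}-T(t),$$

computed at $c_0$, is positive.

Let $f^l(0)=p$ at $c_0$. For $c$ near $c_0$, let $\gamma_0$ be the local inverse of $f^{l-1}$ near $p$ that sends $p$ to $f(0)$ when $c=c_0$. By Lemma 2 there are loops $\zeta_1,\dots,\zeta_s$, $s\ge1$, such that at $c_0$ the function

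$$\tilde\omega(t)=\left|\frac{\gamma_0'(p)}{\Phi'(\xi)\,\Phi'(\zeta_1)\cdots\Phi'(\zeta_s)}\right|$$

is as close to $\omega$ as we wish. We require $|H/(T+\tilde\omega)-\Lambda|<\varepsilon/2$ on $J$.

Let $\Gamma_i$ be the local inverse of $\Phi$ with $\Gamma_i(p)=\zeta_i$. The maps $\gamma_i(x)=\Phi(\sigma^{-n}\Gamma_i(x))$, for $i=1,\dots,s,*$, are inverse branches of $f^n$. For large $n$ put

$$V=\gamma_0\circ\gamma_1\circ\cdots\circ\gamma_s\circ\gamma_*(B),\qquad N=l+(s+1)n,\qquad k=\left\lfloor\frac{2^{(s+1)n}}N\right\rfloor.$$

For $c$ in a fixed neighborhood of $c_0$ and all $t\in J$, the iterate $f^{N-1}$ maps $V$ diffeomorphically onto $B$, and the earlier iterates miss $B$. Because $\sigma=-2$ for every $(c,t)$, the chain rule gives

$$kN/D\to\tilde\omega(t)\tag{9}$$

uniformly in $t$, as $n\to\infty$ and $c\to c_0$.

We now find a parameter with a passage of type $(N,k)$, working first at $t=t_0$. As $n$ grows, $V$ shrinks to $\gamma_0(p)$ and lies on one side of that point. Since $\sigma<0$, the side can be chosen through the parity of $n$.

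At $c_0$ we have $f(0)=\gamma_0(p)$. This equality fails at some $c'$ arbitrarily near $c_0$, because the $l$th iterate of the critical point of $x^2+c$ is fixed for only finitely many $c$. For large $n$ of suitable parity, $f(0)$ therefore crosses $V$ as $c$ goes from $c_0$ to $c'$. On some subinterval of parameters, $g(0)$ goes from $0$ to $\alpha$ while staying between them.

Extend $g$ to the right of $U$ by the constant $g(\partial U)>\alpha$. Then $g^k(0)$ is continuous in $c$, and it equals $0$ at one end of the subinterval and $g(\partial U)$ at the other. Hence $g^k(0)=\alpha$ for some $c$. The earlier iterates lie in $U$, since otherwise $g^k(0)$ would equal $g(\partial U)$. They increase, because the extended map is nondecreasing for $x\ge0$.

This is a passage of type $(N,k)$, and $c$ is marked because $\alpha$ lands on $p$. The itinerary of $V$ does not depend on $t$, so the conjugacies give the same passage for every $t\in J$.

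Letting $c'\to c_0$ and $n\to\infty$ yields marked parameters tending to $c_0$. By (9) and Lemma 3(ii), their ratios $H_n/T_n$ tend uniformly to $H/(T+\tilde\omega)$. The conclusion follows from (6). ∎

We also need a starting point: there are marked $c$ near $-2$ with $\lambda_c$ uniformly close to $\lambda_{-2}$. The points $y_j$ defined for $c_0=-2$ exist for all nearby $c$ and tend to the left end of $I$. At $c=-2$ we have $f(0)<y_j$, while at any nearby $c'>-2$ we have $f(0)>y_j$ for large $j$. So $f(0)=y_j$ at some intermediate parameter. That parameter is marked and its critical orbit never returns to $\bar B$. Lemma 3(i) and (6), with $K$ near 1, give the claim.

*Proof of the Theorem in case (b).* Let $\ell=\sup L<\ln2$. Choose $t_0$ and $J$ so close to $0$ that $\lambda_{-2}>\ell$ on $J$, and take a marked $c_0$ with $\lambda_{c_0}>\ell$ on $J$.

Identify $\mathbb R$ with the interior of $J$ by an analytic diffeomorphism, and put $L=\ell$ at the endpoints. Then $L$ is upper semicontinuous on $J$. The positive continuous functions

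$$L_j(t)=\max_{t'\in J}\big[L(t')-j|t-t'|\big]+\frac\delta j$$

decrease strictly to $L$ at every point, and $L_1<\lambda_{c_0}$ if $\delta>0$ is small.

Enumerate the countably many real $c$ for which $x^2+c$ has a cycle of multiplier $\pm1$. We choose inductively marked parameters $c_j$ and nested compact intervals $\Delta_j\subset(-2,c_*)$, of lengths tending to zero, such that:

1. $L_{j+1}<\lambda_{c_j}<L_j$ on $J$, and $c_j$ is interior to $\Delta_j$;
2. $\lambda_c<L_j$ on $J$ for every $c\in\Delta_j\cap\mathcal C$;
3. $\Delta_j$ omits the $j$th parameter of the enumeration.

Lemma 4, applied at $c_{j-1}$ with $\Lambda=(L_j+L_{j+1})/2$, provides $c_j$ as close to $c_{j-1}$ as needed. Lemma 1 and the compactness of $J$ then provide $\Delta_j$.

Let $c$ be the common point of the $\Delta_j$. A nonrepelling cycle of a real quadratic polynomial is attracting or has multiplier $\pm1$. Condition 3 excludes the second possibility for $x^2+c$, and an attracting cycle would persist at $c_j$ for large $j$. So $c\in\mathcal C$, and $t\mapsto f_{c,t}$ is a robust family.

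Condition 2 gives $\lambda_c\le L$. Lemma 1 and condition 1 give, for every $t$,

$$\lambda_c(t)\ge\limsup_j\lambda_{c_j}(t)=L(t).$$

Hence $\lambda_c=L$. Rescaled to $[0,1]$, the maps are polynomials of degree at most seven. They are as close as desired to $4x(1-x)$, because $J$ and $c_*$ can be taken arbitrarily close to $0$ and $-2$. ∎

## VII. Final comments

The continuous curves of Ref. [3] show only a small part of what robust chaos allows. Minkowski's function $?(x)$ appeared there as a model for the conjugacies. It can also be the exponent itself: there is an analytic family of polynomials with $\lambda(f_r)=[1+?(r)]/4$ for $0\le r\le1$. Likewise, the exponent can be a positive nowhere differentiable continuous function, or equal $0.6$ on a Cantor set and $0.1$ elsewhere. In these examples every map has an acip and no topological bifurcation takes place.

The theorem also determines the possible extent of the phenomenon found in Refs. [11,12]. *A subset of $\mathbb R$ is the set of parameters with an acip in some robust family if and only if it is a countable union of closed sets.* Necessity follows from Lemma 1, since this set is $\bigcup_j\{\lambda\ge1/j\}$. Conversely, given closed sets $X_1,X_2,\dots$, put $L(r)=1/(2j)$ for the first $j$ with $r\in X_j$, and $L(r)=0$ if there is none. This function satisfies (b). In particular, an acip may exist exactly when $r$ is rational.

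The class $c$ is obtained by a limiting process, so these families, unlike (2), are not given in closed form. Degree seven was used to impose the conditions (5) independently, and we do not claim that it is the lowest possible.

## References

[1] S. Banerjee, J. A. Yorke and C. Grebogi, Phys. Rev. Lett. **80**, 3049 (1998).

[2] M. Andrecut and M. K. Ali, Phys. Rev. E **64**, 025203 (2001).

[3] J. M. Aguirregabiria, Chaos Solitons Fractals **42**, 2531 (2009); arXiv:0810.3781.

[4] J. M. Aguirregabiria, *Robust chaos with prescribed natural invariant measure and Lyapunov exponent*, arXiv:0907.3790.

[5] S. van Strien, *One-parameter families of smooth interval maps: density of hyperbolicity and robust chaos*, arXiv:0912.0656.

[6] A. Erchenko, *Flexibility of Lyapunov exponents for expanding circle maps*, Discrete Contin. Dyn. Syst. **39**, 2325 (2019).

[7] M. Carlon et al., *Extensions of a flexibility result for smooth expanding maps of the circle*, arXiv:2612.36562.

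[8] Ll. Alsedà, M. Misiurewicz and R. A. Pérez, *Flexibility of entropies for piecewise expanding unimodal maps*, arXiv:2004.01813.

[9] D. Ruelle, *Structure and f-dependence of the a.c.i.m. for a unimodal map f of Misiurewicz type*, arXiv:0710.2015.

[10] V. Baladi and D. Smania, *Analyticity of the SRB measure for holomorphic families of quadratic-like Collet–Eckmann maps*, arXiv:0801.3356.

[11] H. Bruin, *The existence of absolutely continuous invariant measures is not a topological invariant for unimodal maps*, Ergodic Theory Dynam. Systems **18**, 555 (1998).

[12] H. Bruin and M. Jakobson, with an appendix by G. Levin, *New examples of topologically equivalent S-unimodal maps with different metric properties*, Contemp. Math. **469** (2008).

[13] G. Keller, *Exponents, attractors and Hopf decompositions for interval maps*, Ergodic Theory Dynam. Systems **10**, 717 (1990).

[14] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chaps. III–V.

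[15] D. Ruelle, *Zeta-functions for expanding maps and Anosov flows*, Invent. Math. **34**, 231 (1976); *Thermodynamic Formalism* (Addison-Wesley, 1978).

[16] N. F. G. Martin, Bull. London Math. Soc. **15**, 343 (1983).

[17] N. Dobbs and M. Todd, *Free energy and equilibrium states for families of interval maps*, arXiv:1512.09245.

[18] A. Douady and J. H. Hubbard, *On the dynamics of polynomial-like mappings*, Ann. Sci. École Norm. Sup. **18**, 287 (1985).

[19] M. Lyubich, Ann. of Math. **149**, 319 (1999), Sect. 4.

[20] G. Valiron, *Fonctions analytiques* (Presses Universitaires de France, 1954).

[21] Le Baron O. Ferguson, *Approximation by Polynomials with Integral Coefficients* (American Mathematical Society, 1980).

[22] S. D. Johnson, Commun. Math. Phys. **110**, 185 (1987).

[23] F. Hofbauer and G. Keller, Commun. Math. Phys. **127**, 319 (1990).

[24] F. Przytycki and J. Rivera-Letelier, Ann. Sci. École Norm. Sup. **40**, 135 (2007).
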